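\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\sH}{\mathsf H}
\newcommand{\sS}{\mathsf S}
\newcommand{\T}{\langle t\rangle}
\newcommand{\Ts}{\langle s\rangle}
\newcommand{\one}{\mathbf 1}
\newcommand{\wt}{\widetilde}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Non-resistive MHD on the half space]{Decay for the non-resistive 2D MHD equations on the half space: a short proof in flux coordinates}
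\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jin, Kagei, Ren, Wang and Zhai on global existence and decay for the viscous, non-resistive MHD system on the half plane. Ukai's transform reduces the linearized problem to that of the whole plane, and taking the magnetic flux as vertical coordinate makes the induction equation linear. One Duhamel formula and an $H^2$ estimate of the magnetic field then close the argument. The original statement needs two corrections: a pair of exponents is interchanged, and three bounds lose a logarithm unless a norm used in the original proof is finite. We prove the corrected statement and show by an example that both corrections are necessary.
\end{abstract}

\maketitle

{\small\noindent\textbf{AMS Subject Classifications:} 35A01; 35B40; 35Q35; 76W05}

\section{Introduction}

A viscous, incompressible and perfectly conducting fluid in two dimensions is described by
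\begin{equation}\label{MHD0}
u_t-\Delta u+u\cdot\na u+\na p=B\cdot\na B,\qquad
B_t+u\cdot\na B=B\cdot\na u,\qquad \dv u=\dv B=0,
\end{equation}
with velocity $u$, magnetic field $B$ and total pressure $p$. The field does not diffuse, so any decay must come from its coupling to $u$.

On $\R^2$, global solutions near $(u,B)=(0,\mathbf e_1)$ were constructed by Lin, Xu and Zhang \cite{LXZ} under an admissibility condition. Ren, Wu, Xiang and Zhang \cite{RWXZ} removed that condition and proved $L^2$ decay. Other existence proofs are in \cite{Z,DPZ}. Wan \cite{W} found the $L^2$ and $L^\infty$ rates of the individual components for data in $H^8\cap W^{5,1}$.

With a no-slip boundary, Ren, Xiang and Zhang \cite{RXZ} treated a strip, and Zhang and Zhao \cite{ZZ} studied small $H^2$ data on the half plane, without rates. To our knowledge, the only work giving rates on the half plane is that of Jin, Kagei, Ren, Wang and Zhai \cite{JKRWZ}. Our aim is a simpler proof of their theorem.

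Let $\Om=\R\times\R^+$ and $b=B-\mathbf e_1$. The problem is
\begin{equation}\label{MHD}
\left\{\begin{aligned}
&u_t-\Delta u-\p_1b+\na p=f:=b\cdot\na b-u\cdot\na u,\\
&b_t-\p_1u=g:=b\cdot\na u-u\cdot\na b,\\
&\dv u=\dv b=0,\qquad u|_{\p\Om}=0,\quad b_2|_{\p\Om}=0,\qquad (u,b)|_{t=0}=(u_0,b_0).
\end{aligned}\right.
\end{equation}
We write $\cP$ for the Helmholtz projection, $\T=1+t$ and $\ell(t)=\log(2+t)$.

\begin{theorem}\label{main}
There is $\e>0$ with the following property. Let $u_0,b_0$ be divergence free, vanish on $\p\Om$, and satisfy
\begin{equation}\label{comp}
\cP(\Delta u_0-u_0\cdot\na u_0+b_0\cdot\na b_0)\in H^1_0(\Om)
\end{equation}
and $\|(u_0,b_0)\|_{W^{2,1}}+\|(u_0,b_0)\|_{H^3}\le\e$. Then \eqref{MHD} has a unique global solution $(u,b)\in C([0,\infty);H^3(\Om))$. With $\delta=1/200$, it satisfies
\begin{equation}\label{dec1}
\begin{gathered}
\|(u,b_2)\|_{L^2}\lesssim\T^{-\frac12},\qquad \|b_1\|_{L^2}\lesssim\T^{-\frac14},\qquad \|(u,b_2)\|_{L^\infty}\lesssim\T^{-1},\\
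\|\na u\|_{L^2}\lesssim\T^{-\frac34},\qquad \|\p_1u\|_{H^1}\lesssim\T^{-1},\qquad \|\p_1u\|_{L^\infty}\lesssim\T^{-1-\delta},
\end{gathered}
\end{equation}
and
\begin{equation}\label{dec2}
\|b_1\|_{L^\infty}\lesssim\T^{-\frac12}\ell(t),\qquad
\|\p_1b\|_{L^2}+\|\na^2u\|_{L^2}\lesssim\T^{-\frac34}\ell(t)^{\frac12}.
\end{equation}
If in addition
\begin{equation}\label{extra}
b_0\in L^1_{x_1}H^s_{x_2}\quad\text{for some }s>\tfrac32,
\end{equation}
then \eqref{dec2} holds with $\ell(t)$ replaced by a constant depending on $s$ and on this norm, which need not be small.
\end{theorem}

The estimates printed in \cite[Theorem 1.1]{JKRWZ} differ from these in two respects.
\begin{itemize}
\item They read $\|\na u\|_{H^1}\lesssim\T^{-1}$ and $\|\p_1u\|_{H^1}\lesssim\T^{-3/4}$. The exponents have been interchanged, as Proposition 3.1 of that paper shows.
\item They contain no logarithm, although \eqref{extra} is not assumed. However, Propositions 2.2, 2.3 and 3.1 there use more than $3/2$ derivatives of the data in $L^1_{x_1}L^2_{x_2}$. This is a condition of type \eqref{extra}, and it does not follow from $W^{2,1}\cap H^3$ regularity.
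\end{itemize}
Read literally, the printed statement is false.

\begin{theorem}\label{sharp}
There are arbitrarily small data which satisfy the hypotheses of the first part of Theorem \ref{main} and vanish near $\p\Om$, such that $\liminf_{t\to\infty}t^{3/4}\|\na u\|_{L^2}>0$ and each of
\[
t^{\frac12}\|b_1\|_{L^\infty},\qquad t^{\frac34}\|\p_1b\|_{L^2},\qquad t^{\frac34}\|\na^2u\|_{L^2}
\]
tends to infinity as $t\to\infty$.
\end{theorem}

Thus each assertion of \cite[Theorem 1.1]{JKRWZ} is either proved here under the printed hypotheses or disproved. Under \eqref{extra}, which holds for instance if $b_0\in W^{3,1}$, we obtain all the intended rates without loss.

\begin{remark}
In \cite{JKRWZ} it is also assumed that $\p_2b_1=0$ on $\p\Om$ initially. The persistence of this condition is used there to bound $\|b\|_{H^3}$ uniformly in time. Since $\p_t\p_2b_1=\p_1\p_2u_1$ on $\p\Om$, persistence cannot be taken for granted. We need neither the condition nor the uniform bound.
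\end{remark}

The proof rests on two changes of unknown.

The first is the map $w\mapsto w_1+i\sgn(D_1)w_2$ from Ukai's solution formula \cite{U}. In two dimensions it is a unitary equivalence between the Stokes operator and the Dirichlet Laplacian. The linearized problem therefore has exactly the symbol of the whole plane, whose bounds are elementary and go back to \cite{W}. This replaces the resolvent formulas, branch cuts and contour integrals of \cite{JKRWZ}.

The second is to use the magnetic flux function as vertical coordinate. We take this change of variables from the theory of MHD boundary layers; see Liu, Xie and Yang \cite[Section 5]{LXY} and Liu, Wang, Xie and Yang \cite{LWXY}. If the velocity is transformed so as to stay divergence free, the induction equation becomes exactly $c_t=\p_1v$. In particular the term $u_2\p_2b_1$ disappears. In \cite{JKRWZ} this term requires time-dependent frequency splittings and repeated integrations by parts in time. The remaining nonlinear terms are estimated once, by H\"older's inequality, and all the rates follow from one linear proposition.

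As in \cite{W,JKRWZ}, we couple the decay of low norms to the boundedness of a higher one, in the manner of Guo and Tice \cite{GT}. Here the higher norm is only $\|b\|_{H^2}$, and two energy identities control it.

Section 2 treats the linearized problem, and Section 3 the decay of the nonlinear system. Section 4 contains the local theory. Section 5 gives the energy estimate and the proof of Theorem \ref{main}. Theorem \ref{sharp} is proved in Section 6 and is not used elsewhere.

\smallskip
\noindent\textbf{Notations.} We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, and $\na^\perp=(\p_2,-\p_1)$. Note that $|\na w_2|=|\p_1w|$ if $\dv w=0$. Pressures have gradients in $L^2$. Let $L^2_\sigma=\cP L^2(\Om)^2$ and $H^1_{0,\sigma}=H^1_0\cap L^2_\sigma$.

We use the following classical facts about the half plane \cite[Chapters III and IV]{G}. The projection $\cP$ is bounded on $H^m$ and commutes with $\p_1$. The Stokes operator $\cA=-\cP\Delta$, with domain $D(\cA)=H^2\cap H^1_{0,\sigma}$, is the self-adjoint operator of the form $\|\na w\|^2$ on $H^1_{0,\sigma}$. For $w\in H^1_{0,\sigma}$ and $m\ge0$,
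\begin{equation}\label{stokes}
\|\na^2w\|_{H^m}+\|\na q\|_{H^m}\lesssim\|-\Delta w+\na q\|_{H^m}.
\end{equation}
We also use the Gagliardo--Nirenberg inequalities
\begin{equation}\label{GN}
\|\na w\|_4^2\lesssim\|w\|_\infty\|\na^2w\|,\qquad
\|w\|_\infty\le C_\theta\|\na w\|^{1-\theta}\|w\|_{H^2}^\theta\quad(0<\theta<1).
\end{equation}

\section{The linearized problem}

\subsection{Diagonalization of the Stokes operator}
For $\xi\in\R\times\R^+$ put
\[
k=|\xi|,\qquad \sigma=|\xi_1|/k,\qquad \omega=\min\{1,\sigma(k+k^{-1})\}^{1/2}.
\]

\begin{lemma}\label{ukai}
There is a linear map $w\mapsto\wt w$ from $L^2(\Om)^2$ onto $L^2(\R\times\R^+)$ which is unitary on $L^2_\sigma$, vanishes on gradients, and has the following properties.

{\rm(a)} $\wt{\p_1w}=i\xi_1\wt w$ and $\|k^{-1}\wt{\dv G}\|\le\|G\|$. If $w\in D(\cA)$, then $\wt{\Delta w}=-k^2\wt w$, $\|\na w\|=\|k\wt w\|$, and
\begin{equation}\label{press}
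\|(I-\cP)\Delta w\|^2\le2\|\Delta w_1\|\,\|\Delta w_2\|.
\end{equation}

{\rm(b)} $\|\wt w\|_\infty\lesssim\|w\|_1$. If $w\in L^2_\sigma$, then
\[
\|w\|_\infty\lesssim\|\wt w\|_1,\quad \|w_2\|_\infty\lesssim\|\sigma\wt w\|_1,\quad
\Big\|\int_0^{x_2}w_1\Big\|_\infty\lesssim\|k^{-1}\wt w\|_1,\quad \|w_2\|\lesssim\|\omega\wt w\|.
\]
\end{lemma}

\begin{proof}
Let a hat denote the Fourier transform in $x_1$. A field $w\in L^2_\sigma$ has the form $\hat w=(\p_2\phi,-i\xi_1\phi)$ with $\phi|_{x_2=0}=0$. Define $z=Uw$ by
\[
\hat z=\hat w_1+i\sgn(\xi_1)\hat w_2=(\p_2+|\xi_1|)\phi .
\]
Since $\int_0^\infty\p_2|\phi|^2dx_2=0$, the map $U$ is an isometry. It is onto $L^2(\Om)$, with inverse given by $\phi=\int_0^{x_2}e^{-|\xi_1|(x_2-s)}\hat z(s)\,ds$.

On the boundary, $w=0$ and $z=0$ both mean $\p_2\phi=0$. In that case the same formulas apply to $\p_2\phi$, so $U\p_2w=\p_2z$. Hence $U$ maps $H^1_{0,\sigma}$ onto $H^1_0$, and $\|\na Uw\|=\|\na w\|$. Consequently $U\cA U^{-1}$ is $-\Delta$ with Dirichlet condition. This operator is diagonalized by the unitary map
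\[
\cS z(\xi)=\frac1\pi\int_\Om z(x)e^{-i\xi_1x_1}\sin(\xi_2x_2)\,dx.
\]
Set $\wt w=\cS U\cP w$. The identities in (a) follow, and the bound for $\dv G$ is dual to $\|\na w\|=\|k\wt w\|$. The left side of \eqref{press} equals $\|\Delta w\|^2-\|\Delta w_1+i\sgn(D_1)\Delta w_2\|^2$, which gives \eqref{press}.

The formula for $U^{-1}$ and its adjoint give, with $*$ denoting complex conjugation,
\begin{equation}\label{inv}
\cP w=\frac1\pi\int\wt w(\xi)\Theta_\xi\,d\xi,\qquad
\wt w(\xi)=\frac1\pi\int_\Om w\cdot\Theta_\xi^*\,dx
\end{equation}
for integrable $\wt w$ and $w$ respectively. Here
\begin{equation}\label{eig}
\begin{aligned}
\Theta_\xi&=\na^\perp(e^{i\xi_1x_1}\varphi_\xi)=e^{i\xi_1x_1}\big(\sin\xi_2x_2-|\xi_1|\varphi_\xi,\ -i\xi_1\varphi_\xi\big),\\
\varphi_\xi&=k^{-2}\big(|\xi_1|\sin\xi_2x_2-\xi_2\cos\xi_2x_2+\xi_2e^{-|\xi_1|x_2}\big).
\end{aligned}
\end{equation}
As $|\varphi_\xi|\le2/k$, all of (b) follows except its last inequality. By Plancherel's theorem, the sine and cosine in $\varphi_\xi$ contribute at most $C\|\sigma\wt w\|\le C\|\omega\wt w\|$ to $\|w_2\|$. The exponential contributes at most $C\big\|\int|\xi_1|^{1/2}k^{-1}|\wt w|\,d\xi_2\big\|_{L^2_{\xi_1}}$. We conclude by Cauchy--Schwarz, since
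\[
\int_0^\infty\frac{|\xi_1|}{k^2\omega^2}\,d\xi_2\le\int_0^\infty\Big(\frac{|\xi_1|}{k^2}+\frac1{1+k^2}\Big)d\xi_2\le\pi.\qedhere
\]
\end{proof}

\subsection{Solution formula}
By Lemma \ref{ukai}, the linearized system becomes
\begin{equation}\label{ode}
V_t+k^2V-i\xi_1Z=\Phi,\qquad Z_t-i\xi_1V=\Psi .
\end{equation}
Put $a=\sigma/k$, and let $\lambda_\pm=\frac{k^2}2(1\pm\sqrt{1-4a^2})$ be the roots of $\lambda^2-k^2\lambda+\xi_1^2$. The fundamental matrix of \eqref{ode} has the entries
\begin{equation}\label{mat}
m_{11}=e^{-\lambda_+t}-\lambda_-D,\qquad m_{12}=m_{21}=i\xi_1D,\qquad m_{22}=e^{-\lambda_-t}+\lambda_-D,
\end{equation}
where $D=(e^{-\lambda_-t}-e^{-\lambda_+t})/(\lambda_+-\lambda_-)$. We bound them by a heat factor and a slow factor,
\[
\sH=\one_{k\le1}e^{-tk^2/32},\qquad \sS=\one_{a\le1}e^{-t\sigma^2/32}.
\]

\begin{lemma}[{compare \cite[Proposition 3.1]{W}}]\label{symbol}
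We have
\[
|m_{11}|\lesssim e^{-tk^2/32}+a^2\sS,\qquad |m_{12}|\lesssim\sH+a\sS,\qquad
|m_{22}-\one_{k>1}e^{-t\sigma^2}|\lesssim\sH+(1+k)^{-1}\sS .
\]
\end{lemma}

\begin{proof}
\textbf{Case 1.} $a\le1/4$. Here $\lambda_+\ge\lambda_+-\lambda_-\ge k^2/2$ and $\sigma^2\le\lambda_-\le2\sigma^2$. Hence $0\le D\le2k^{-2}e^{-t\sigma^2}$. Also $\lambda_--\sigma^2=\lambda_-^2/k^2\le4a^2\sigma^2$, so $|e^{-\lambda_-t}-e^{-t\sigma^2}|\lesssim a^2\sS$. Insert these bounds in \eqref{mat}.

\textbf{Case 2.} $a>1/4$. Here $\operatorname{Re}\lambda_\pm\ge k^2/16$, so $|D|\le e^{-tk^2/16}\min\{t,2/|\lambda_+-\lambda_-|\}$. Moreover $|\lambda_-|\le|\xi_1|\le\max\{k^2,|\lambda_+-\lambda_-|\}$. Thus all entries are $O(e^{-tk^2/32})$, which suffices if $k\le1$. If $k>1$, then $a\sim k\sim1$ and $e^{-tk^2/32}+e^{-t\sigma^2}\le2\sS$.
\end{proof}

\subsection{Decay of the linear part}
Let $0<M\le1/2$ be a parameter. Implicit constants do not depend on $M$ until it is fixed at the end of Section 5. To estimate the solution at time $t$ we cut off at the frequency
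\[
K=\T^2/M,\qquad\text{so that}\quad \log K\lesssim|\log M|\,\ell(t).
\]

\begin{proposition}\label{linear}
Let $(V,Z)$ solve \eqref{ode} on $[0,t]$, with $|V(0)|+|Z(0)|\le(1+k)^{-2}$, $\|k^2V(0)\|\le1$, and
\[
\|\Phi(s)\|\le\Ts^{-1},\qquad \|(\sigma+k^{-1})\Phi(s)\|\le\Ts^{-\frac{21}{20}},\qquad |\Psi(s)|\le\one_{k\le1}\Ts^{-\frac54}.
\]
Put $Z'=Z-\one_{k>1}e^{-t\sigma^2}Z(0)$. Then each norm in the following table, taken at time $t$ over $\{k\le K\}$, is at most $C|\log M|\T^{-\alpha}$.
\end{proposition}
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|c||c|c|c|c}
\text{norm}&\alpha&\rm I&\rm II&\rm III&\rm IV\\\hline
\|V\|_2&1/2&1/2&1/2&1/2&7/8\\
\|kV\|_2&3/4&1&3/4&1&7/8\\
\|\xi_1V\|_2&1&1&5/4&1&11/8\\
\|k\xi_1V\|_2&1.01&3/2&5/4^{\,*}&3/2&11/8\\
\|V\|_1&1&1&1&1&9/8\\\hline
\|Z'\|_2&1/4&1/2&1/4&1/2&3/8\\
\|\omega Z'\|_2&1/2&1/2&1/2&1/2&5/8\\
\|\xi_1Z'\|_2&3/4&1&3/4&1&7/8\\
\|(1+k^{-1})Z'\|_1&1/2&1/2&1/2&1/2&5/8^{\,*}\\
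\|\sigma Z'\|_1&1&1&1&1&9/8^{\,*}
\end{array}
\]

\begin{proof}
Columns I--IV record the exponents found in the proof. We use Duhamel's formula and Lemma \ref{symbol}.

\textbf{Step 1.} The term $e^{-tk^2/32}$ in the bound for $m_{11}$, on $1<k\le K$.

On the data it contributes at most $Ce^{-t/32}\|k^2V(0)\|$ to each norm. For the force, note that the four $L^2$ weights of $V$ are at most $k^2(\sigma+k^{-1})$, and that $1\le k(\sigma+k^{-1})$. On this region
\[
\|k^2e^{-sk^2/32}\|_\infty+\|ke^{-sk^2/32}\|_2\lesssim\min\{K^2,s^{-1}\}e^{-s/64}.
\]
So the force contributes at most $C\T^{-21/20}\log K$.

\textbf{Step 2.} The remaining terms.

H\"older's inequality gives $\|\sigma^{1/4}\Phi(s)\|\le\Ts^{-81/80}$. The remaining terms are bounded by the following kernels.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|l|c|c}
&\text{source}&\text{kernel for }V&\text{kernel for }Z'\\\hline
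\rm I&\text{data and }\Psi&\sH&\sH\\
\rm II&\text{data and }\Psi&(1+k)^{-2}a\sS&(1+k)^{-3}\sS\\
\rm III&k^{-1}\Phi\ \text{ on }k\le1&k\sH+ka^2\sS&k\sH+\sigma\sS\\
\rm IV&\sigma^{1/4}\Phi\ \text{ on }1<k\le K&\sigma^{7/4}k^{-2}\sS&\sigma^{3/4}k^{-1}\sS
\end{array}
\]
An entry $\beta$ in the first table means that the weight of the row times the kernel has norm $O(\T^{-\beta})$. A star marks an extra factor $(\log K)^{1/2}$. In columns I and II the norm is that of the row. In columns III and IV the kernel multiplies an $L^2$ function, so the norm is $L^\infty$ for an $L^2$ row and $L^2$ for an $L^1$ row.

In polar coordinates $\sigma=|\cos\theta|$. Hence $\|k^{-1}\sH\|_1\lesssim\T^{-1/2}$ and, for $j\ge0$,
\begin{equation}\label{polar}
\|k^j\sH\|_q\lesssim\T^{-\frac j2-\frac1q},\qquad
\|\rho(k)\sigma^j\sS\|_q\lesssim\T^{-\frac j2-\frac1{2q}}\|\rho\|_{L^q(k\,dk)}.
\end{equation}
Every entry is read off from these bounds, with $|\xi_1|=\sigma k$. We use $\omega\le1$ in I and III, and $\omega^2\le\sigma(k+k^{-1})$ in II and IV. In four entries we first weaken the singularity at $k=0$, using $a\le1$ on the support of $\sS$:
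\begin{itemize}
\item $a\le a^{1/2}$ in the first row of II and the ninth row of III;
\item $a^2\le a$ in the first row of III, and $a^2\le a^{3/2}$ in the fifth row of III.
\end{itemize}
Finally, $\int_0^t\langle t-s\rangle^{-\beta}\Ts^{-\nu}ds\lesssim\T^{-\min\{\beta,\nu\}}$ for $\nu>1$, and all our sources have $\nu\ge81/80>1.01$. Every entry is at least $\alpha$, and every starred entry exceeds $\alpha$. This proves the proposition.
\end{proof}

The part of $Z$ removed above is explicit, and it is the only source of the logarithms in \eqref{dec2}.

\begin{lemma}\label{slow}
Let $c_0\in D(\cA)$ and $\|\Delta c_0\|_1\le1$. Define $w(t)\in L^2_\sigma$ by $\wt w=\one_{1<k\le K}e^{-t\sigma^2}\wt{c_0}$. Then
\begin{gather}
\T^{\frac14}\|w\|+\T^{\frac12}\|w_2\|+\T\|w_2\|_\infty\lesssim|\log M|,\notag\\
\T^{\frac12}\|\wt w\|_1+\T^{\frac32}\|\p_1w\|^2\lesssim|\log M|\,\ell(t).\label{wlog}
\end{gather}
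If $c_0\in L^1_{x_1}H^s_{x_2}$ with $3/2<s\le2$, the left side of \eqref{wlog} is bounded in $t$.
\end{lemma}

\begin{proof}
Since $|\wt{c_0}|\lesssim k^{-2}$, all the displayed bounds except that for $\|w_2\|_\infty$ follow from \eqref{polar} and Lemma \ref{ukai}.

By \eqref{inv}, $w_2(x)$ is the integral of $\Delta c_0(z)$ against a constant multiple of the kernel
\[
\int_{1<k\le K}k^{-2}e^{-t\sigma^2}\Theta_{\xi,2}(x)\Theta_\xi^*(z)\,d\xi .
\]
We show that this kernel is $O(|\log M|\T^{-1})$. By \eqref{eig},
\[
\Theta_{\xi,2}(x)\Theta_\xi^*(z)=i\xi_1\xi_2k^{-2}e^{i\xi_1d}\big(\cos\xi_2x_2-e^{-|\xi_1|x_2}\big)\sin(\xi_2z_2)\,\mathbf e_1+O(\sigma^2),
\]
where $d=x_1-z_1$. The error contributes $O(\T^{-3/2}\log K)$. After pairing $\xi_1$ with $-\xi_1$, the main term is at most $2\int_0^\infty|\int_0^\infty q\sin(\xi_1d)\,d\xi_1|\,d\xi_2$, where
\[
q=\one_{1<k\le K}\cdot\sigma e^{-t\sigma^2}\cdot\xi_2k^{-3}\cdot(\cos\xi_2x_2-e^{-\xi_1x_2}).
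\]
As a function of $\xi_1>0$, each of the four factors has at most two intervals of monotonicity. So the supremum and the total variation of $q$ are $O(\T^{-1/2}\xi_2^{-2})$. Also $\int\xi_1|q|\,d\xi_1\lesssim\int\sigma^2e^{-t\sigma^2}d\theta\lesssim\T^{-3/2}$. Using either $|\sin\xi_1d|\le\xi_1|d|$ or an integration by parts, we bound the main term by
\[
C\int_0^\infty\min\big\{|d|\T^{-\frac32},\ |d|^{-1}\T^{-\frac12}\xi_2^{-2}\big\}\,d\xi_2\lesssim\T^{-1}.
\]

For the last assertion, the odd extension of $c_0$ in $x_2$ belongs to $L^1_{x_1}H^s_{x_2}$. Since $\wt{c_0}=\cS c_{0,1}+i\sgn(\xi_1)\cS c_{0,2}$, Minkowski's inequality gives $|\wt{c_0}(\xi)|\le\rho(\xi_2)$ with $\xi_2^s\rho\in L^2$. On $\{\sigma\le1/2\}$ we have $k\sim\xi_2$. Integrating first in $\xi_1$, we see that this region contributes at most $C\int_{1/2}^\infty(\xi_2\rho+\xi_2^3\rho^2)\,d\xi_2<\infty$ to \eqref{wlog}. The region $\{\sigma>1/2\}$ contributes $O(\T^{3/2}e^{-t/4}\log K)$.
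\end{proof}

\section{Decay of the nonlinear system}

Let $(u,b)$ be the solution on $[0,T]$ provided by Proposition \ref{local} below. Both fields vanish on $\p\Om$. Put $\psi=\int_0^{x_2}b_1$, so that $b=\na^\perp\psi$. The induction equation reads $b_t=\na^\perp(u_1B_2-u_2B_1)$, whence
\begin{equation}\label{psi}
\psi_t=u_1B_2-u_2B_1 .
\end{equation}
Define
\begin{align*}
E(t)={}&\|b\|_{H^2}+\T^{\frac18}\big(\|\na\p_1b\|+\|u\|_{H^3}\big)+\T^{\frac14}\|(u,b)\|+\T^{\frac25}\|(\psi,b)\|_\infty\\
&+\T^{\frac7{10}}\big(\|(\na u,u_t)\|_{H^1}+\|(\na p,\p_1b)\|\big)\\
&+\T\big(\|(u,b_2)\|_\infty+\|\p_1u\|\big)+\T^{1.01}\|\na\p_1u\|.
\end{align*}
In this section and in Section 5 we assume, with $M$ sufficiently small, that
\begin{equation}\label{boot}
\e=M^2\qquad\text{and}\qquad E(t)\le M\quad\text{on }[0,T].
\end{equation}

\begin{proposition}\label{nonlinear}
Under \eqref{boot},
\begin{align*}
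&\T^{\frac14}\|b\|+\T^{\frac12}\big(\|(u,b_2)\|+\ell^{-1}\|(\psi,b)\|_\infty\big)+\T^{\frac34}\big(\|\na u\|+\ell^{-\frac12}\|\p_1b\|\big)\\
&\qquad+\T\big(\|(u,b_2)\|_\infty+\|\p_1u\|\big)+\T^{1.01}\|\na\p_1u\|\lesssim M^{\frac32}.
\end{align*}
If \eqref{extra} holds, then $\T^{1/2}\|b\|_\infty+\T^{3/4}\|\p_1b\|$ is bounded independently of $T$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} Flux coordinates.

Since $\p_2(x_2+\psi)=B_1\in[\frac12,\frac32]$, the map $x\mapsto y=(x_1,x_2+\psi)$ is a uniformly bi-Lipschitz bijection of $\Om$. Write its inverse as $x=(y_1,y_2+h(t,y))$, and put $\ov\phi(t,y)=\phi(t,x)$ for any function $\phi$. Thus $h=-\ov\psi$. Our new unknowns are
\[
c=J\ov b,\qquad v=\ov u-\ov u_1c,\qquad\text{where } J=1/\ov B_1=1-c_1 .
\]
Differentiating $h=-\ov\psi$ and using \eqref{psi}, we get $c=-\na^\perp h$ and $h_t=v_2$. So the chain rule takes the form
\begin{equation}\label{chain}
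\p_1\ov\phi=\ov{\p_1\phi}+c_2\ov{\p_2\phi},\qquad \p_2\ov\phi=J\,\ov{\p_2\phi},\qquad \p_t\ov\phi=\ov{\phi_t}+v_2\ov{\p_2\phi}.
\end{equation}
It gives $J\,\ov{\dv z}=\dv(\ov z-\ov z_1c)$ for every vector field $z$. In particular $\dv v=0$. Hence $v,c\in D(\cA)$, and
\begin{equation}\label{ceq}
c_t=-\na^\perp v_2=\p_1v .
\end{equation}

Next, \eqref{chain} and the relations $v_1=J\ov u_1$, $J_t=-\p_1v_1$ give
\begin{gather*}
J\,\ov{u_t+u\cdot\na u}=\p_t(J\ov u)+\p_1(v_1\ov u),\qquad J\ov u=v+\dv(hv)\,\mathbf e_2,\qquad J\,\ov{B\cdot\na B}=\p_1\ov b,\\
J\,\ov{\na p}=\na\ov p-\dv(h\na^\perp\ov p)\,\mathbf e_1,\qquad J\,\ov{\Delta u}=\Delta\ov u+\dv(Q\na\ov u),
\end{gather*}
where
\[
Q=\begin{pmatrix}-c_1&-c_2\\-c_2&(c_1+c_2^2)/J\end{pmatrix}.
\]
Put $r=\ov u-v=\ov u_1c$ and $N=\ov b-c=c_1c/J$. The momentum equation becomes
\begin{equation}\label{veq}
v_t-\Delta v-\p_1c+\na\ov p=F+\Delta r+\p_1N,
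\end{equation}
\[
F=\dv(Q\na\ov u)-\p_1(v_1\ov u)+\dv(h\na^\perp\ov p)\,\mathbf e_1-\dv(v_2v+hv_t)\,\mathbf e_2=:\dv G .
\]
Since $\na^\perp\ov p$ and $v_t$ are divergence free and $|\na h|=|c|$,
\begin{equation}\label{FG}
\begin{aligned}
|G|&\lesssim|c||\na\ov u|+|\ov u|^2+|h|\,|(\na\ov p,v_t)|,\\
|F|&\lesssim|c|\,|(\na^2\ov u,\na\ov p,v_t)|+|\na c||\na\ov u|+|\ov u|\,|(\na\ov u,\na v)|.
\end{aligned}
\end{equation}

\textbf{Step 2.} Size of the nonlinear terms.

The change of variables preserves $L^q$ norms up to constants. Moreover $|v|\sim|\ov u|$, $|c_j|\sim|\ov b_j|$ and $|h|=|\ov\psi|$. From \eqref{boot}, \eqref{GN}, \eqref{chain} and $\|\na b\|^2\le\|b\|\|\Delta b\|$ we obtain, in turn,
\begin{gather*}
\|\na c\|_4\lesssim M\T^{-\frac15},\qquad \|\na\ov u\|_4\lesssim M\T^{-\frac{17}{20}},\qquad \|(v,c)\|_{H^2}+\|\ov u\|_{H^3}\lesssim M,\\
\|(\na b,\na c,\na\p_1c)\|\lesssim M\T^{-\frac18},\qquad
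\|\na\ov u\|_{H^1}+\|(\p_1c,\na v,v_t,\na\ov p)\|\lesssim M\T^{-\frac7{10}}.
\end{gather*}
For $v_t$ we used \eqref{ceq}. For $\p_1c$ we used $\p_1c=-\na^\perp c_2$ and
\[
|\na c_2|\lesssim\ov{|\na b_2|+|b_2||\na b|},\qquad |\na^2c_2|\lesssim\ov{|\na^2b_2|+|\na b|^2+|b_2||\na^2b|}.
\]

Now apply H\"older's inequality to \eqref{FG}, $r$ and $N$. Estimate $|\na c||\na\ov u|$ in $L^4\times L^4$. In every other product put an undifferentiated factor in $L^\infty$. This gives
\begin{equation}\label{quad}
\|(F,G,\na r,\na\p_1r,\p_1N)\|\lesssim M^2\T^{-\frac{21}{20}},\qquad \|\na^2r\|\lesssim M^2\T^{-1}.
\end{equation}
The only product that decays as slowly as $\T^{-1}$ is $\ov u_1\p_2^2c$. By \eqref{chain},
\[
\ov{\p_1u}-\p_1v=\p_1r-c_2\ov{\p_2u},\qquad \ov{\p_1b}-\p_1c=\p_1N-c_2\ov{\p_2b},
\]
so in the same way
\begin{equation}\label{back}
\|\ov{\p_1u}-\p_1v\|_{H^1}+\|\ov{\p_1b}-\p_1c\|\lesssim M^2\T^{-\frac{21}{20}}.
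\end{equation}
In particular $\|c_t\|=\|\p_1v\|\lesssim M\T^{-1}$. Since $\|c\|\lesssim M\T^{-1/4}$,
\begin{equation}\label{N}
\|N\|_1\lesssim M^2\T^{-\frac12},\qquad \|\p_1N\|_1\lesssim M^2\T^{-\frac{19}{20}},\qquad \|N_t\|_1\lesssim M^2\T^{-\frac54}.
\end{equation}

\textbf{Step 3.} Application of the linear estimate.

At low frequencies we absorb $N$ into the unknown. By \eqref{ceq} and \eqref{veq}, the pair $V=\wt v$, $Z=\wt c+\one_{k\le1}\wt N$ solves \eqref{ode} with
\[
\Phi=\wt F+\wt{\Delta r}+\one_{k>1}\wt{\p_1N},\qquad \Psi=\one_{k\le1}\wt{N_t}.
\]
By the chain rule, the initial values $v_0,c_0$ are $O(M^2)$ in $W^{2,1}\cap H^2$. Lemma \ref{ukai} then gives
\[
(1+k^2)|(\wt{v_0},\wt{c_0})|\lesssim M^2,\qquad \|k^{-1}\wt F\|\le\|G\|,\qquad \|(\sigma+k^{-1})\wt{\Delta r}\|\le\|\na\p_1r\|+\|\na r\|.
\]
By \eqref{quad} and \eqref{N}, Proposition \ref{linear} applies to $(V,Z)/(CM^2)$.

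Define $w$ from $c_0$ as in Lemma \ref{slow}. We claim that
\begin{equation}\label{all}
\text{the ten norms of }(\wt v,\ \wt c-\wt w),\text{ taken over all }\xi,\text{ are }O\big(M^2|\log M|\T^{-\alpha}\big).
\end{equation}
Two contributions remain to be checked.

The first is $\one_{k\le1}\wt N$. For four of the five norms of $Z'$, the pointwise bounds on $\wt N$ and $\xi_1\wt N$ given by \eqref{N} suffice. For the last one,
\[
\|\one_{k\le1}\sigma\wt N\|_1\lesssim\|\xi_1\wt N\|_4\lesssim\|\p_1N\|_1^{\frac12}\|\p_1N\|^{\frac12}\lesssim M^2\T^{-1}.
\]

The second is the region $k>K$. There all norms except $\|k\xi_1\wt v\|$ are at most $CK^{-1}\|k^2(\wt v,\wt c)\|\lesssim M^2\T^{-2}$. Since $k^2\wt v=\wt{\Delta r}-\wt{\Delta\ov u}$, we also have
\[
\|\one_{k>K}k\xi_1\wt v\|\le\|\na\p_1r\|+K^{-1}\|\p_1\Delta\ov u\|\lesssim M^2\T^{-\frac{21}{20}}.
\]
This proves \eqref{all}.

Now \eqref{all} and Lemmas \ref{ukai} and \ref{slow} give the asserted estimate for $(v,c,h)$ in place of $(u,b,\psi)$. We return to $(u,b,\psi)$ by the pointwise equivalences of Step 2, by \eqref{back}, and by $\|\na u\|\lesssim\|\na v\|+\|\na r\|$.

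Finally assume \eqref{extra}; we may take $s\le2$. At $t=0$ and for fixed $y_1$, the map $\phi\mapsto J\ov\phi$ is bounded on $H^1(\R^+)$ and on $H^2(\R^+)$. The bounds are uniform in $y_1$, because $c_0\in H^3\subset L^\infty_{y_1}H^2_{y_2}$. By interpolation $c_0\in L^1_{y_1}H^s_{y_2}$, and the last part of Lemma \ref{slow} removes $\ell$.
\end{proof}

\section{Local well-posedness}

The local theory is standard. We include a proof because we need a continuation criterion involving only $\|b\|_{H^2}$.

\begin{proposition}\label{local}
Let $u_0,b_0\in H^3\cap H^1_{0,\sigma}$ satisfy \eqref{comp}. Then \eqref{MHD} has a unique maximal solution $(u,b)\in C([0,T^*);H^3)$. It satisfies $b|_{\p\Om}=0$ and $u_t\in C([0,T^*);H^1_{0,\sigma})\cap L^2_{\rm loc}([0,T^*);H^2)$. If $T^*<\infty$, then $\|u\|_{H^3}+\|b\|_{H^2}$ is unbounded.
\end{proposition}

\begin{proof}
Below, $C_0$ depends only on $\|(u_0,b_0)\|_{H^3}$, and $C_\Lambda$ also on $\Lambda$. For $T\le\min\{1,\Lambda^{-2}\}$, let $\mathcal B$ be the set of $z:[0,T]\to H^1_{0,\sigma}$ with $z(0)=u_0$ and
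\[
[z]:=\|z\|_{L^\infty H^3}+\|z\|_{L^2H^4}+\|z_t\|_{L^\infty H^1}\le\Lambda .
\]
It is complete in the metric of $L^\infty L^2\cap L^2H^1$.

Given $z\in\mathcal B$, solve $B_t+z\cdot\na B=B\cdot\na z$, $B(0)=\mathbf e_1+b_0$, along the flow of $z$. Then $b=B-\mathbf e_1\in CH^3$ is divergence free. It vanishes on $\p\Om$, where $b_t=b_2\p_2z$. The usual commutator estimate gives
\begin{equation}\label{transport}
\frac d{dt}\|b\|_{H^3}\lesssim\|z\|_{H^3}\|b\|_{H^3}+(1+\|b\|_\infty)\|z\|_{H^4},
\end{equation}
so $\|b\|_{H^3}\le C_0$. Therefore $\Gamma=\dv(B\otimes B-z\otimes z)$ satisfies $\|\Gamma\|_{H^2}+\|\Gamma_t\|\le C_\Lambda$. By interpolation, $\|\Gamma(t)-\Gamma(s)\|_{H^1}\le C_\Lambda|t-s|^{1/2}$.

Let $u_t+\cA u=\cP\Gamma$ and $u(0)=u_0$. By \eqref{comp}, $u_t(0)\in H^1_{0,\sigma}=D(\cA^{1/2})$. The equation differentiated in time yields
\begin{equation}\label{parab}
\|u_t\|_{CH^1}+\|u_t\|_{L^2H^2}\lesssim\|u_t(0)\|_{H^1}+\|\Gamma_t\|_{L^2L^2}.
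\end{equation}
With \eqref{stokes} we get $u\in CH^3$ and $[u]\le C_0+C_\Lambda\sqrt T$. So $z\mapsto u$ maps $\mathcal B$ into itself if $\Lambda=2C_0$ and $T$ is small. The same estimate with the constant force $\Gamma(0)$ shows that $\mathcal B\ne\emptyset$.

For two inputs $z,z'$, the $L^2$ energy estimates give
\begin{gather*}
\|b-b'\|_{L^\infty L^2}\le C_\Lambda\sqrt T\|z-z'\|_{L^2H^1},\\
\|u-u'\|_{L^\infty L^2\cap L^2H^1}\le C_\Lambda\sqrt T\|(b-b',z-z')\|_{L^\infty L^2}.
\end{gather*}
So the map is a contraction for small $T$, and the same estimates prove uniqueness. The time $T$ depends only on $\|(u_0,b_0)\|_{H^3}$, and \eqref{comp} persists because $u_t,\p_1b\in H^1_0$.

Suppose that $T^*<\infty$ and that $\|u\|_{H^3}+\|b\|_{H^2}$ is bounded. By the equations, $\|(u_t,b_t)\|_{H^1}$ is bounded, and hence so is $\|\Gamma_t\|$. Then \eqref{parab} gives $u_t\in L^2(0,T^*;H^2)$, while \eqref{stokes} gives $\|u\|_{H^4}\le C(1+\|u_t\|_{H^2}+\|b\|_{H^3})$. By \eqref{transport} and Gronwall's lemma, $\|b\|_{H^3}$ is bounded. This contradicts maximality.
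\end{proof}

\section{High order energy estimate}

\begin{proposition}\label{energy}
Under \eqref{boot}, we have $E(t)\lesssim M^{3/2}$ on $[0,T]$, and
\begin{equation}\label{ut}
\|u_t\|_{H^1}+\|\na^2u\|+\|\na p\|\lesssim\|\na u\|+\|\p_1b\|+M^{\frac32}\T^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
Put
\[
X=\|\na\p_1b\|=\|\na^2b_2\|,\qquad Y=\|\p_1^2b\|,\qquad \cD=X^2+\T^{\frac14}Y^2+M^2\T^{-1-\delta}.
\]

\textbf{Step 1.} The nonlinear terms.

By \eqref{boot} and \eqref{GN} with $\theta=1/300$,
\begin{equation}\label{lip}
\|\p_1u\|_\infty\lesssim M\T^{-1-\delta},\qquad \|\na u\|_\infty\lesssim M\T^{-\frac35}.
\end{equation}
Also by \eqref{GN}, $\|\,|\na\phi||\na\chi|\,\|\lesssim\|\phi\|_\infty\|\na^2\chi\|+\|\chi\|_\infty\|\na^2\phi\|$. Since $b\cdot\na b=-b_1\na^\perp b_2+b_2\p_2b$, we find
\begin{equation}\label{fg}
\|f\|+\|g\|_{H^1}\lesssim M^2\T^{-1},\qquad \|\na f\|\lesssim M\T^{-\frac25}X+M^2\T^{-1}.
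\end{equation}
Apply \eqref{stokes} to the $x_1$-derivative of $\cA u=\p_1b-u_t+\cP f$. This gives
\[
\|\na^2\p_1u\|\lesssim Y+M\T^{-\frac7{10}}+M\T^{-\frac25}X .
\]
Recall that $g=\na^\perp(u_1b_2-u_2b_1)$. The tensor $R=\na^2g+u\cdot\na\na^2b$ consists of those terms of $\na^2g$ in which at least one derivative falls on $u$. As $|\na u_2|=|\p_1u|$,
\begin{equation}\label{R}
\begin{aligned}
\|R\|&\lesssim\|\na u\|_\infty X+\|b_2\|_\infty\|\na^3u\|+\|\p_1u\|_\infty\|\na^2b\|+\|b\|_\infty\|\na^2\p_1u\|\\
&\lesssim M\big(\T^{-\frac35}X+\T^{-\frac25}Y+M\T^{-1-\delta}\big)\lesssim M\T^{-\frac{1+\delta}2}\cD^{\frac12}.
\end{aligned}
\end{equation}

\textbf{Step 2.} Estimate of $u_t$.

By Proposition \ref{nonlinear} and \eqref{fg}, $\|b_t\|_{H^1}\lesssim M^{3/2}\T^{-1}$. Hence
\[
\|\p_1b_t+f_t\|\lesssim\|b_t\|_{H^1}+(\|u\|_\infty+\|\na u\|_\infty)\|u_t\|_{H^1}\lesssim M^{\frac32}\T^{-1}.
\]
Since $(\p_t+k^2)\wt{u_t}=\wt{\p_1b_t}+\wt{f_t}$, the quantity $n=\|\one_{k>1}k\wt{u_t}\|^2$ satisfies $n'+n\lesssim M^3\T^{-2}$. As $n(0)\lesssim\e^2$, we get $n\lesssim M^3\T^{-2}$. At low frequencies the equation itself gives $\|\one_{k\le1}\wt{u_t}\|\le\|\na u\|+\|\p_1b\|+\|f\|$. Together with \eqref{stokes}, this proves \eqref{ut}. By Proposition \ref{nonlinear}, the right side of \eqref{ut} is $O(M^{3/2}\T^{-7/10})$.

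\textbf{Step 3.} $\dot H^2$ estimate of $b$.

As in \cite{RXZ,JKRWZ,ZZ}, we apply $\cA$ to the induction equation and eliminate $\cA u$. For $\zeta=\cA b$ this gives
\begin{equation}\label{zeta}
\zeta_t-\p_1^2b=-\p_1u_t+\cP(\p_1f-\Delta g).
\end{equation}
Taking the inner product with $\zeta$,
\[
\frac12\frac d{dt}\|\zeta\|^2+X^2\le\|\na u_t\|X+\langle\p_1f,\zeta\rangle+\langle u\cdot\na\Delta b,\zeta\rangle+CM\|R\|.
\]
Write $\zeta=-\Delta b+\na q$. By \eqref{press}, $\|\na q\|+\|\zeta_2\|\lesssim(MX)^{1/2}$. Since $\zeta$ is orthogonal to $\na f_1$,
\[
|\langle\p_1f,\zeta\rangle|=|\langle\p_1f_2-\p_2f_1,\zeta_2\rangle|
\lesssim M\Big((M\T^{-\frac45})^{\frac12}X^{\frac32}+(M\T^{-\frac23})^{\frac32}X^{\frac12}\Big)\lesssim M\cD .
\]
Since $\zeta$ is also orthogonal to $u\cdot\na\zeta$ and to $\na(u\cdot\na q)$,
\[
|\langle u\cdot\na\Delta b,\zeta\rangle|=\Big|\sum_{j=1}^2\langle\p_ju\cdot\na q,\zeta_j\rangle\Big|
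\lesssim M^2\|\p_1u\|_\infty+MX\|\na u\|_\infty\lesssim M\cD .
\]
By \eqref{R}, $\|R\|\lesssim\cD$. Therefore
\begin{equation}\label{en1}
\frac12\frac d{dt}\|\zeta\|^2+X^2\le\|\na u_t\|X+CM\cD .
\end{equation}

Next take the inner product of \eqref{zeta} with $-\p_1^2b$. The last term becomes $\langle\na\p_1g,\na\p_1b\rangle$, whose transport part vanishes. By \eqref{fg} and \eqref{R},
\begin{equation}\label{en2}
\frac12\frac d{dt}X^2+Y^2\le(\|\na u_t\|+\|\na f\|)Y+\|R\|X\le\|\na u_t\|Y+CM\T^{-\frac14}\cD .
\end{equation}

\textbf{Step 4.} Closing the estimates.

Add $\T^{1/4}$ times \eqref{en2} to \eqref{en1}. The derivative of the weight costs at most $X^2/8$. For small $M$, Young's inequality and Step 2 give
\[
\frac d{dt}\big(\|\cA b\|^2+\T^{\frac14}X^2\big)\lesssim\T^{\frac14}\|\na u_t\|^2+M^3\T^{-1-\delta}\lesssim M^3\T^{-1-\delta}.
\]
Hence $\|\na^2b\|+\T^{1/8}X\lesssim M^{3/2}$. By \eqref{stokes}, $\|\na^3u\|\lesssim\|(\p_1b,u_t,f)\|_{H^1}\lesssim M^{3/2}\T^{-1/8}$. The other terms of $E$ are covered by Step 2 and Proposition \ref{nonlinear}.
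\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
Take the maximal solution of Proposition \ref{local}. We have $\|\psi(0)\|_\infty\le\|\p_1b_0\|_1$, and $\|\psi\|_\infty$ is continuous in time by \eqref{psi}. So $E$ is continuous and $E(0)\lesssim\e$.

Put $\e=M^2$, and fix $M$ so small that $E(0)\le M/2$ and that Proposition \ref{energy} improves \eqref{boot} to $E\le M/2$. By continuity, $E\le M$ on $[0,T^*)$. Proposition \ref{local} then gives $T^*=\infty$. The estimates \eqref{dec1} and \eqref{dec2}, and the improvement under \eqref{extra}, follow from Proposition \ref{nonlinear}, \eqref{ut} and \eqref{lip}.
\end{proof}

\section{The corrections are necessary}

\begin{proof}[\textbf{Proof of Theorem \ref{sharp}}]
\textbf{Step 1.} The data.

Let $\gamma_*$ be the quadratic B-spline on $[2,5]$. Its third derivative is a finite measure. Its Fourier transform has modulus $|2\sin(\eta/2)/\eta|^3$, so $\gamma_*\notin H^{5/2}(\R)$. Choose mollifiers $\rho_n\ge0$, supported in $[-1,1]$ and with $\hat\rho_n\ge0$, such that $\gamma_n=n^{-2}\gamma_**\rho_n$ satisfies $\|\gamma_n\|_{H^{5/2}}\ge n$. Then $\gamma=\sum\gamma_n$ converges absolutely in $W^{3,1}$. Since $|\hat\gamma|\ge|\hat\gamma_n|$, we have $\gamma\notin H^{5/2}$.

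Take $\chi\in C_c^\infty(\R)$ with $\int\chi=1$, and $L_n\ge1$ with $\sum L_n^{-1/2}\|\gamma_n\|_{H^4}<\infty$. For small $\kappa>0$ put
\[
h_0(y)=\kappa\sum_nL_n^{-1}\chi(y_1/L_n)\gamma_n(y_2)\in W^{3,1}\cap H^4 .
\]
Define $\psi_0$ by $\psi_0(y_1,y_2+h_0(y))=-h_0(y)$, and let $u_0=b_0=\na^\perp\psi_0$. These data are $O(\kappa)$ in $W^{2,1}\cap H^3$ and vanish for $x_2<1$. They satisfy \eqref{comp}, because the quadratic terms cancel and $\Delta u_0\in H^1_{0,\sigma}$.

In flux coordinates $c_0=-\na^\perp h_0$. By \eqref{inv}, $\wt{c_0}$ is continuous and
\[
\mu(\xi_2):=\wt{c_0}(0,\xi_2)=-\frac\kappa\pi\int_0^\infty\gamma'(s)\sin(\xi_2s)\,ds .
\]
Since $\gamma'\notin H^{3/2}$,
\begin{equation}\label{diverge}
\int_1^\infty\xi_2^3|\mu|^2\,d\xi_2=\infty .
\end{equation}

\textbf{Step 2.} The $L^2$ norms.

On $1<k\le K$, the pair $(\wt v,\wt c)$ is the sum of the free solution $(V^L,Z^L)$ of \eqref{ode} and the Duhamel integral of $\Phi$. By Lemma \ref{symbol}, on this region $k^2|m_{11}(s)|+|\xi_1m_{21}(s)|\lesssim\min\{K^2,s^{-1}\}$. So the integral contributes $O(t^{-1}\log t)$ to $\|k\wt v\|$, $\|k^2\wt v\|$ and $\|\xi_1\wt c\|$.

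Put $\xi_1=\eta t^{-1/2}$, and let $t\to\infty$ with $\eta$ and $\xi_2>1$ fixed. In \eqref{mat}, $t\lambda_-\to\eta^2/\xi_2^2$ and $\lambda_+\to\xi_2^2$. So $m_{22}$ and $k^2D$ tend to $e^{-\eta^2/\xi_2^2}$, while $t^{1/2}m_{11}$ and $m_{21}$ tend to $0$. Therefore both $t^{1/2}|\xi_1Z^L|$ and $t^{1/2}k^2|V^L|$ tend to $|\eta|e^{-\eta^2/\xi_2^2}|\mu(\xi_2)|$. Fatou's lemma and \eqref{diverge} give
\[
t^{\frac34}\|\p_1c\|\to\infty,\qquad t^{\frac34}\|\Delta v\|\to\infty,\qquad
\liminf_{t\to\infty}t^{\frac32}\|\na v\|^2\gtrsim\int_1^\infty\xi_2|\mu|^2d\xi_2>0 .
\]
By \eqref{chain}, \eqref{quad} and \eqref{back}, these statements pass to $\p_1b$, $\na^2u$ and $\na u$, the errors being $O(t^{-1})$.

\textbf{Step 3.} The $L^\infty$ norm.

For the field $w$ of Lemma \ref{slow},
\[
\|w\|_\infty\|\Delta c_0\|_1\ge|\langle w,\Delta c_0\rangle|=\int_{1<k\le K}k^2e^{-t\sigma^2}|\wt{c_0}|^2\,d\xi .
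\]
The same substitution, Fatou's lemma and \eqref{diverge} give $t^{1/2}\|w\|_\infty\to\infty$. We have $\|c-w\|_\infty=O(t^{-1/2})$ by \eqref{all}, and $\|b_2\|_\infty=O(t^{-1})$. Hence $t^{1/2}\|b_1\|_\infty\to\infty$.
\end{proof}

\end{document}
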